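\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ot}{\otimes}
\newcommand{\bm}{\mathbf m}

\title{Complete Systems of Hirota Equations for the Hierarchies of Polynomial Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We determine all the bilinear equations satisfied by the $\tau$--functions of the coupled KP, BKP and $N$--KdV hierarchies of Casati and Ortenzi. The number of components is arbitrary, and the coefficients may lie in any finite dimensional commutative algebra. The known equations are the first member of a series, given in type $A$ by Hankel determinants of Schur polynomials. For the coupled $N$--KdV hierarchies we prove that the prolonged series generates all the polynomial equations of the group orbit.
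\end{abstract}

\section{Introduction}

Since the work of Sato \cite{S} and of Date, Jimbo, Kashiwara and Miwa \cite{DJKM}, Hirota's bilinear equations have been understood as the equations of a group orbit. Kac and Peterson \cite{KP} proved, for every symmetrizable Kac--Moody algebra, that the Casimir operator produces all the quadratic equations of the orbit of a highest weight vector, and that these generate its ideal. Kac and Wakimoto \cite{KW} turned them into hierarchies of soliton equations.

Casati and Ortenzi \cite{CO} carried the construction over to the polynomial Lie algebras $\g\ot\C[\lambda]/(\lambda^{n+1})$. In type $A$ they found that a point $\tau=\tau_0+\tau_1\lambda+\dots+\tau_n\lambda^n$ of the orbit satisfies
\begin{equation}\label{CO}
\sum_{a+b=d}\Omega(\tau_a\ot\tau_b)=0,\qquad 0\le d\le n,\qquad \Omega=\sum_{i\in\Z}\psi_i\ot\psi_i^* .
\end{equation}
Van de Leur \cite{vdL} later derived B\"acklund transformations for this hierarchy, and Strachan and Zuo \cite{SZ} extended the bilinear identity to commutative Frobenius algebras.

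The aim of this paper is to prove the analogue of the Kac--Peterson theorem for these hierarchies. The equations \eqref{CO} are not sufficient for it. Consider the coupled KdV hierarchy with $n=1$, which begins with
\[
(D_1^4-4D_1D_3)\,\tau_0\cdot\tau_0=0,\qquad (D_1^4-4D_1D_3)\,\tau_0\cdot\tau_1=0 .
\]
We shall see that every point of the orbit also satisfies
\begin{equation}\label{nine}
(D_1^9-24D_1^6D_3+144D_1^4D_5+320D_3^3-576D_1D_3D_5)\,\tau_0\cdot\tau_1=0 .
\end{equation}
This equation is antisymmetric in $\tau_0,\tau_1$, so it is not a linear combination of the equations \eqref{CO}. We prove the following, for KP and for every $N$--KdV reduction.
\begin{enumerate}
\item The bilinear equations of the orbit are exactly the linear combinations of the components of
\begin{equation}\label{main}
\sum_{a+b=d}\binom ar\binom br(a-b)^s\,\Omega^{2r+s+1}(\tau_a\ot\tau_b)=0,
\end{equation}
where $0\le d\le 2n$, $r=\max(0,d-n)$ and $s\ge0$. The system \eqref{CO} is the case $r=s=0$. There is a corresponding statement for every finite dimensional commutative algebra of coefficients, and one for BKP.
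\item Every polynomial equation of the orbit, of any degree, lies in the ideal generated by the equations \eqref{main} with $n$ replaced by a larger integer.
\end{enumerate}
The new equations hold on the whole orbit, so they do not restrict the solitons of \cite{CO}. They do remove solutions of \eqref{CO} which are not even limits of points of the orbit.

The closest earlier work is that of Feigin and Makedonskyi \cite{FM} (see also \cite{Ma}). They discovered that the arcs on a finite dimensional flag variety of type $A$ satisfy additional Pl\"ucker relations, involving derivatives in $\lambda$, and they proved that these generate the ideal. Statement 2 for unreduced KP is therefore in substance theirs. Our main contribution concerns the reductions, where the Grassmannian is replaced by the affine Grassmannian of $SL_N$: we show that the reduction creates no further equation. For $n=0$ this goes back to \cite{KP} and \cite[Chapter 14]{K}; a version over any ring is due to Muthiah, Weekes and Yacobi \cite{MWY}, who also use higher analogues of $\Omega$. For $n\geq1$ we know of no earlier result of this kind.

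The paper is organised as follows. In Section 2 we reduce the determination of the bilinear equations, for all Kac--Moody algebras, to one filtration of the tensor square. In Section 3 we construct a basis adapted to this filtration for $\widehat{\fsl}_N$. In Section 4 we show that the filtration is given by the kernels of the powers of $\Omega$. In Section 5 we write the Hirota equations and prove the two statements above. For the other affine types Section 2 gives a finite procedure in each degree, but we do not obtain closed formulas.

\section{The polynomial Lie algebras and their orbits}

Let $\g$ be the derived algebra of a symmetrizable Kac--Moody algebra, or one of $\fsl_\infty$, $\mathfrak{so}_\infty$, with Chevalley generators $e_i,f_i$. Let $V$ be an irreducible integrable module with highest weight vector $v$. The homogeneous pieces of its principal gradation are finite dimensional.

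Let $A$ be a finite dimensional commutative $\C$--algebra with unit. Then $\g\ot A$ acts $A$--linearly on $V\ot A$. The representations of \cite{CO} are obtained for $A=A_n:=\C[\lambda]/(\lambda^{n+1})$. We denote by $\mathcal O_A$ the orbit of $v\ot1$ under the group generated by the units of $A$ and by $\exp(e_i\ot\alpha)$, $\exp(f_i\ot\alpha)$, $\alpha\in A$. Unmarked tensor products are over $\C$.

\begin{defi}
Let $S_k(A)\subset V^{\ot k}\ot A^{\ot k}$ be the span of the $\tau^{\ot k}$, $\tau\in\mathcal O_A$. A system of linear equations for $\tau\ot\tau$ is \emph{complete} if the symmetric tensors which satisfy it are exactly those of $S_2(A)$.
\end{defi}

Our systems will be homogeneous for the principal gradation. Completeness then means that the homogeneous quadratic forms vanishing on $\mathcal O_A$ are exactly the homogeneous linear combinations of the components of the system.

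\begin{lem}\label{span}
$S_k(A)$ is the smallest subspace which contains $v^{\ot k}\ot1$ and is stable under $\g\ot A$ and under multiplication by the symmetric tensors of $A^{\ot k}$.
\end{lem}
\begin{proof}
The operators $e_i\ot\alpha$, $f_i\ot\alpha$ are locally nilpotent and generate $\g\ot A$. Hence a subspace is stable under their exponentials if and only if it is stable under $\g\ot A$. The units are Zariski dense in $A$, so their $k$-th tensor powers span the symmetric tensors.
\end{proof}

\begin{defi}
For $X\in\g$ put $X^\pm=X\ot1\pm1\ot X$. Let $F_j\subset V\ot V$ be the span of the vectors obtained from $v\ot v$ by applying operators $X^\pm$, at most $j$ of them with the minus sign.
\end{defi}

This is the fusion filtration of Feigin and Loktev \cite{FL}. The $F_j$ are $\g$--submodules. Their union is $V\ot V$, since this space is irreducible under $\g\oplus\g$.

\begin{theorem}\label{general}
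For $j\ge1$ let $P_j$ be a linear map defined on $V\ot V$ with kernel $F_{j-1}$. Let $I$ be the kernel of the multiplication $A\ot A\to A$. Then the system
\begin{equation}\label{gen}
(P_j\ot\ell)(\tau\ot\tau)=0,\qquad j\ge1,\quad \ell\in(A\ot A)^*,\quad\ell(I^j)=0,
\end{equation}
is complete.
\end{theorem}
\begin{proof}
Let $G_j\subset F_j$ be spanned by the products in which the number of minus signs is at most $j$ and has the parity of $j$. Then $F_j=G_j+G_{j-1}$, and the flip acts on $G_j$ by $(-1)^j$. Let $J^0$ and $J$ be the spaces of symmetric and of antisymmetric tensors in $A\ot A$. The elements $\alpha\ot1-1\ot\alpha$ generate $J$ over $J^0$ and $I$ over $A\ot A$. Hence $I^j=J^j+J^{j+1}$.

The element $X\ot\alpha$ acts as
\[
\tfrac12X^+\ot(\alpha\ot1+1\ot\alpha)+\tfrac12X^-\ot(\alpha\ot1-1\ot\alpha).
\]
By Lemma \ref{span}, $S_2(A)=\sum_jG_j\ot J^j$. This is the symmetric part of $\sum_jF_j\ot I^j$.

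Choose a complement $C_j$ of $F_{j-1}$ in $F_j$, with $C_0=F_0$. A tensor satisfies the equations of index $j$ if and only if its component along $C_i$ lies in $C_i\ot I^j$ for every $i\ge j$. So the solutions of \eqref{gen} form the space $\bigoplus_jC_j\ot I^j=\sum_jF_j\ot I^j$.
\end{proof}

\begin{cor}\label{trunc}
For $A=A_n$ the following system is complete:
\[
\sum_{a+b=d}\binom ar\binom br(a-b)^s\,P_{2r+s+1}(\tau_a\ot\tau_b)=0,
\]
where $0\le d\le2n$, $r=\max(0,d-n)$ and $s\ge0$.
\end{cor}
\begin{proof}
The ideal $I$ is generated by $\lambda\ot1-1\ot\lambda$, so we may take $\ell$ homogeneous, of degree $d$. Put $c(a)=\ell(\lambda^a\ot\lambda^{d-a})$ for $0\le a\le d$. The truncation requires $c$ to vanish at the first $r$ and at the last $r$ points. The condition $\ell(I^j)=0$ says that the $j$-th differences of $c$ vanish, that is, that $c$ is the restriction of a polynomial of degree less than $j$. Such polynomials are spanned by $\binom ar\binom{d-a}r(2a-d)^s$ with $2r+s<j$. The kernels of the $P_j$ increase, so it suffices to take $j=2r+s+1$.
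\end{proof}

Terms with $a>n$ or $b>n$ have coefficient zero in these equations.

\begin{remark}
If $A$ is a Frobenius algebra, we can write $\ell(\alpha\ot\beta)=\operatorname{tr}(L(\alpha)\beta)$ with $L\in\operatorname{End}A$. Then $\ell(I^j)=0$ says that all $j$--fold commutators of $L$ with elements of $A$ vanish. So the complete system is $P_j(L\tau\ot_A\tau)=0$, where $L$ runs over the differential operators of order less than $j$ on $A$. For KP, the case $j=1$ is the bilinear identity of \cite{SZ} in terms of $\tau$.
\end{remark}

The last result of this section computes $F_j$ in any given degree. We use the contravariant Hermitian form on $V\ot V$.

\begin{prop}\label{pbw}
Let $V_j$ be the span of the vectors obtained from $v$ by applying at most $j$ elements of $\g$. A singular vector of $V\ot V$ is orthogonal to $F_j$ if and only if it is orthogonal to $V_j\ot v$.
\end{prop}
\begin{proof}
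We have $X^-=2X\ot1-X^+$ and $[X^+,Y\ot1]=[X,Y]\ot1$. Hence $F_j=U(\g)(V_j\ot v)$. The space $V_j\ot v$ is stable under the Borel subalgebra, so $F_j=U(\mathfrak n_-)(V_j\ot v)$. A singular vector is orthogonal to $\mathfrak n_-(V\ot V)$.
\end{proof}

\section{The affine Lie algebras}

In this section we construct a basis of $V\ot V$ adapted to the $F_j$, for $\g=\widehat{\fsl}_N$, $N\ge2$.

Let $W$ be the semi--infinite wedge space, with the operators $\psi_i,\psi_i^*$ and the vacuum $v$, in which the places $i\le0$ are occupied. Its part of charge zero $W_0\simeq\C[x_1,x_2,\dots]$ is the basic module of $\fsl_\infty$. The operators
\[
E_{ab}(m)=\sum_{l\in\Z}\psi_{a+N(l-m)}\psi^*_{b+Nl},\qquad 1\le a\ne b\le N,\quad m\in\Z,
\]
generate an action of $\g$. The submodule $V=U(\g)v$ is the basic module, and it consists of the polynomials independent of $x_N,x_{2N},\dots$ \cite[Chapter 14]{K}. We call \emph{energy} the gradation in which $E_{ab}(m)$ has degree $-m$.

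For $M\ge0$ let $v_M$ be the wedge in which the place $1+Nl$ is occupied for $l<-(N-1)M$, and the place $a+Nl$, $2\le a\le N$, is occupied for $l<M$. It is an extremal vector of $V$, of $\fsl_N$--weight $-NM\omega_1$. For $i\ge0$ and $1\le a\le N-1$ put
\[
\xi_i=\psi_{1+N(i-(N-1)M)},\qquad \eta_{a+(N-1)i}=\psi^*_{a+1+N(M-1-i)},
\]
and put $\eta_q=0$ for $q\le0$. These operators generate an exterior algebra $\mathcal E$, and $\mathcal E\to\mathcal Ev_M$ is injective. On $\mathcal Ev_M$ the operator $E_{1,a+1}(NM-1-i)$ vanishes for $i<0$. For $i\ge0$ it is the multiplication by
\[
\theta_p=\sum_{l\ge0}\xi_l\,\eta_{p-(N-1)l},\qquad p=a+(N-1)i .
\]
We call $a$ the \emph{flavour} of $p$. The $\theta_p$, $p\ge1$, generate a commutative algebra $R$, which does not depend on $M$. The spaces $Rv_M$ are the subspaces of Feigin--Stoyanovsky type \cite{FS,P}.

We say that $p$ and $p'$ \emph{overlap} if $|p-p'|<N$. A monomial in the $\theta_p$ is \emph{admissible} if no two of its indices overlap. The \emph{height} of a monomial is the sum of the squares of its indices. We shall use the following fact.
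\begin{itemize}
\item[$(*)$] Among the multisets of integers with given residues modulo $N-1$ and given sum, only one consists of pairwise overlapping elements, and its height is less than that of all the others.
\end{itemize}
Indeed, if two elements do not overlap, transferring $N-1$ from the larger to the smaller lowers the height. Moreover the pairwise overlapping multisets with given residues form a chain under the move which adds $N-1$ to the smallest element, and this move increases the sum.

The next lemma is due to Primc \cite{P}; we include a proof.

\begin{lem}\label{primc}
The admissible monomials form a basis of $R$. Every other monomial is a linear combination of admissible monomials of greater height.
\end{lem}
\begin{proof}
The series $\Theta_a(z)=\sum_i\theta_{a+(N-1)i}z^i$ is divisible by $\sum_l\xi_lz^l$, whose square is zero. So $\Theta_a(z)\Theta_b(z)=0$. By $(*)$, these relations express each overlapping pair through pairs of greater height. Each weight contains finitely many monomials, so the second assertion follows.

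Let $p_0<\dots<p_{t-1}$ be the indices of an admissible monomial. The coefficient of $\xi_0\cdots\xi_{t-1}$ in it is
\[
\pm\sum_{\sigma}\operatorname{sgn}(\sigma)\prod_l\eta_{p_l-(N-1)\sigma(l)} .
\]
For $\sigma=\mathrm{id}$ the indices $p_l-(N-1)l$ are positive and strictly increasing, and they determine the monomial. For any other permutation the sum of the squares of the indices is greater. This proves linear independence.
\end{proof}

In $R\ot R$ put $\theta_p^\pm=\theta_p\ot1\pm1\ot\theta_p$. Let $H_j$ be the span of the monomials in the $\theta_p^\pm$ with at most $j$ minus signs.

To a multiset $\bm$ of indices we attach the graph whose vertices are its elements, counted with multiplicity, and whose edges are the overlapping pairs. If the graph has no triangle, its components are paths, and a repeated index forms a component by itself. We call the other components \emph{free} and denote their number by $c(\bm)$. A monomial in the $\theta_p^\pm$ is \emph{standard} if its graph has no triangle and minus signs occur only at the smallest elements of free components.

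\begin{lem}\label{standard}
The standard monomials with at most $j$ minus signs form a basis of $H_j$.
\end{lem}
\begin{proof}
From $\Theta_a(z)\Theta_b(z)=0$ we obtain, all series being evaluated at $z$,
\[
\Theta_a^+\Theta_b^-+\Theta_a^-\Theta_b^+=0,\qquad
\Theta_a^-\Theta_b^-+\Theta_a^+\Theta_b^+=0,\qquad
\Theta_a^+\Theta_b^+\Theta_c^+=0 .
\]
Consider a monomial with $j$ minus signs, modulo $H_{j-1}$ and modulo the monomials of $H_j$ of greater height. By $(*)$, the three relations give three rules:
\begin{itemize}
\item a minus sign can be moved along an edge, at the cost of a factor $-1$;
\item two adjacent minus signs give zero;
\item a triangle with no minus sign gives zero.
\end{itemize}
A triangle with one minus sign also gives zero, as we see by moving the sign around it. So does a minus sign on a repeated index. If there is no triangle, each free component can thus carry at most one minus sign, which we move to its smallest element. By induction on $j$ and descending induction on the height, the stated monomials span $H_j$.

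A multiset $\bm$ without triangles gives $2^{c(\bm)}$ standard monomials. This is also the number of ways of splitting $\bm$ into an ordered pair of admissible sets, while a multiset with a triangle has no such splitting. By Lemma \ref{primc}, the number of standard monomials of each weight equals the dimension of that weight space of $R\ot R$. So they are independent.
\end{proof}

\begin{prop}\label{strict}
$V$ is the increasing union of the $Rv_M$, and for all $j$ and $M$
\[
F_j\cap(Rv_M\ot Rv_M)=H_j\,(v_M\ot v_M).
\]
\end{prop}
\begin{proof}
We first show that $F_j=\bigcup_MH_j(v_M\ot v_M)$. The inclusion $\supset$ holds because $v_M\ot v_M\in F_0$.

Let $\mathfrak b$ be the standard Borel subalgebra. For an extremal vector $w$ of $V$, let $B_j(w)$ be the span of the vectors obtained from $w\ot w$ by operators $X^\pm$, $X\in\mathfrak b$, with at most $j$ minus signs. If $w\le w'$ in the Bruhat order, then $w\ot w\in B_0(w')$, by the inclusion of Demazure modules in $F_0$ \cite{Ku}. Hence $B_j(w)\subset B_j(w')$. Every $w$ precedes $v_M$ for large $M$, because $-NM\omega_1$ is antidominant and $NM\omega_1$ eventually exceeds any given element of the root lattice in the dominance order. So $B_j=\bigcup_wB_j(w)$ equals $\bigcup_MB_j(v_M)$.

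Given $w$ and $i$, there is $w'\ge w$ with $f_iw'=0$, namely $w$ or its $i$-th reflection. Reordering a product does not increase the number of minus signs. By the Poincar\'e--Birkhoff--Witt theorem, $f_i^+$ therefore preserves $B_j(w')$, and $f_i^-$ maps it into $B_{j+1}(w')$. It follows that $F_j\subset B_j$. Finally, all root vectors of $\mathfrak b$ other than the $E_{1a}(m)$ annihilate $v_M$, and the Cartan subalgebra acts on it by scalars. The same theorem gives $B_j(v_M)\subset H_j(v_M\ot v_M)$. This proves the claim, and also $V=\bigcup_MRv_M$.

Next we compare $M$ with $M+1$. The index of a given operator increases by $N(N-1)$. The admissible monomial $\Pi=\prod_{l=0}^{N-2}\theta_{1+Nl}$ equals $\pm\xi_0\cdots\xi_{N-2}\eta_1\cdots\eta_{N-1}$, the only monomial of $\mathcal E$ of its weight. So $v_M=\pm\Pi v_{M+1}$. The weight space of $\Pi\ot\Pi$ in $R\ot R$ is one dimensional, by Lemma \ref{primc}. Hence $\Pi\ot\Pi$ is proportional to the standard monomial $\prod_l(\theta^+_{1+Nl})^2$.

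No index of this monomial overlaps an index greater than $N(N-1)$. Therefore each vector of the standard basis of $Rv_M\ot Rv_M$ is proportional to a vector of the standard basis for $M+1$, with the same number of minus signs. The proposition now follows from the claim and Lemma \ref{standard}.
\end{proof}

\section{Vertex operator representations}

We now identify the filtration in terms of free fermions. We regard $W\ot W$ as the Fock space of the fields
\[
\psi_a^c(z)=\sum_l\psi^c_{a+Nl}z^l,\qquad \psi_a^{c*}(z)=\sum_l\psi^{c*}_{a+Nl}z^{-l-1},
\]
where $1\le a\le N$, and $c=1,2$ labels the tensor factor. For $X\in\mathfrak{gl}_N$ and $Z\in\mathfrak{gl}_2$ put
\[
(X\ot Z)(z)=\sum X_{ab}Z_{cd}:\!\psi_a^c(z)\psi_b^{d*}(z)\!:\;=\sum_m(X\ot Z)(m)z^{-m-1}.
\]
Let $e,h,f$ be the usual basis of $\fsl_2$. The operators of Section 2 with the plus sign are the modes of $X\ot1$, and those with the minus sign are the modes of $X\ot h$, where $X\in\fsl_N$. The fields $1\ot Z$, $Z\in\fsl_2$, give an action of $\widehat{\fsl}_2$ of level $N$, which commutes with $\widehat{\mathfrak{gl}}_N$. Up to a sign depending only on the charges, $\Omega=(1\ot e)(0)$.

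We need three known results.
\begin{itemize}
\item[(D)] (Level--rank duality \cite{F,H}.) The part of $W\ot W$ of total charge zero is $\bigoplus_{0\le\kappa\le N/2}M_\kappa\ot L_\kappa$. Here $M_\kappa$ is the product of the Heisenberg Fock space and the irreducible $\widehat{\fsl}_N$--module of highest weight $\Lambda_\kappa+\Lambda_{N-\kappa}$, and $L_\kappa$ is the irreducible $\widehat{\fsl}_2$--module with lowest energy space $S^{2\kappa}\C^2$. The joint highest weight vector is
\[
w_\kappa=\prod_{l=1}^\kappa(E_{l,N+1-l}\ot e)(-1)\,(v\ot v).
\]
\item[(N)] (Eisenbud and Frenkel \cite[Theorem A.2]{Mu}.) Let $Z(t)=Z_0+\dots+Z_dt^d$ with $Z_i\in\fsl_2$. The coefficients of $1,t,\dots,t^d$ in $\det Z(t)$ generate a prime ideal. The orbit of $e$ under $SL_2(\C[t]/(t^{d+1}))$ is dense in its zero set.
\item[(P)] (Procesi \cite{Pr}.) The conjugation invariants of several matrices are generated by the traces of words in these matrices.
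\end{itemize}

\begin{theorem}\label{kernel}
For the basic module of $\widehat{\fsl}_N$, $N\geq2$, and for that of $\fsl_\infty$,
\[
F_j=\{u\in V\ot V\mid\Omega^{j+1}u=0\}.
\]
\end{theorem}
\begin{proof}
The operator $(1\ot e)(0)$ annihilates $v\ot v$ and commutes with each $X^+$. Its second commutator with each $X^-$ is zero. Hence $\Omega^{j+1}F_j=0$.

We prove the converse first for large $N$. The method, which compares the order of nilpotency with the degree of a polynomial on a semisimple orbit, goes back to Brylinski \cite{B}; see \cite{BF,Sl} for affine versions of her filtration.

\begin{lem}\label{stable}
Let $u\in V\ot V$ have energy at most $d$, and let $\Omega^{j+1}u=0$. If $N\ge2d+j$, then $u\in F_j$.
\end{lem}
\begin{proof}
Both $F_j$ and the kernel of $\Omega^{j+1}$ in $V\ot V$ are $\widehat{\fsl}_N$--submodules graded by the energy, and both are annihilated by the positive Heisenberg modes. By (D) we may assume that $u$ lies in $L=U(\widehat{\fsl}_2)w_\kappa$, with $\kappa\le d$. By (D) also, the orthogonal projection onto $L$ preserves $F_j$.

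The group $G=SL_2(\C[[t]])$ acts on $W\ot W$, and it acts on $u$ through its quotient modulo $t^{d+1}$. Let $\pi:L\to S^{2\kappa}\C^2$ be the projection onto the lowest energy space. Since $u\in V\ot V$, it is annihilated by $(1\ot h)(m)$ for $m\ge0$. So $\pi(gu)$ depends only on $Z(t)=ghg^{-1}$ modulo $t^{d+1}$. These $Z(t)$ form the closed variety $\det Z(t)=-1$. Hence there is a polynomial map $\Phi$ of $Z_0,\dots,Z_d$ such that
\[
\pi(gu)=\Phi(ghg^{-1}),\qquad g\in G .
\]
Choose $\Phi$ of least degree $\delta$. By averaging we may take it equivariant under the constant group $SL_2$.

\emph{We claim that $\delta\le j$.} The expression
\[
\Phi\big(g(h-2se)g^{-1}\big)=\pi\big(g\exp(se)u\big)
\]
has degree at most $j$ in $s$. If $\delta>j$, the part of $\Phi$ of degree $\delta$ therefore vanishes at every $geg^{-1}$. By (N) it is a combination, with coefficients of degree $\delta-2$, of the coefficients of $\det Z(t)$. These are constant on our variety, so the degree of $\Phi$ can be lowered. This is a contradiction.

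Embed $S^{2\kappa}\C^2$ in $\fsl_2^{\ot\kappa}$, pair $\Phi$ with $\kappa$ further matrices, apply (P), and set these matrices equal to $f$. We find that $\langle w_\kappa,\Phi\rangle$ is a linear combination of products
\begin{equation}\label{words}
\operatorname{tr}(U_1)\cdots\operatorname{tr}(U_q)\,(U'_1)_{12}\cdots(U'_\kappa)_{12},
\end{equation}
where the $U_i,U'_l$ are words in $Z_0,\dots,Z_d$ of total length at most $j$. We may assume that each $U_i$ has length at least $2$, and each $U'_l$ has length at least $1$.

\emph{Each product \eqref{words} has the form $\langle w_\kappa,gu'\rangle$ with $u'\in F_j$.} To a word $U_i$ of length $r$ we attach the matrix units $E_{a_1a_2},E_{a_2a_3},\dots,E_{a_ra_1}$. To a word $U'_l$ of length $r$ we attach $E_{la_1},E_{a_1a_2},\dots,E_{a_{r-1},N+1-l}$. We take all the auxiliary indices distinct, in $\{\kappa+1,\dots,N-\kappa\}$. This is possible because $N\ge2\kappa+j$. Call these matrices $X_1,X_2,\dots$, and consider
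\[
\mathbf u=(X_1\ot h)(z_1)\,(X_2\ot h)(z_2)\cdots(v\ot v).
\]
Its coefficients lie in $F_j$. The $X_i$ are traceless, so conjugation by $g$ replaces $h$ by $Z(z_i)$ in the $i$-th factor, with no central term.

In $\langle w_\kappa,g\mathbf u\rangle$ only one complete Wick contraction is non zero. Up to sign it is a product, over the words, of factors
\[
\frac{\operatorname{tr}\big(Z(z_1)\cdots Z(z_r)\big)}{(z_1-z_2)\cdots(z_{r-1}-z_r)(z_r-z_1)}
\qquad\text{or}\qquad
\frac{\big(Z(z_1)\cdots Z(z_r)\big)_{12}}{(z_1-z_2)\cdots(z_{r-1}-z_r)},
\]
each in its own group of variables. We multiply $\mathbf u$ by all the denominators and extract the appropriate coefficient. This gives the required $u'$.

Taking a linear combination and projecting onto $L$, we obtain $u''\in F_j\cap L$ with $\langle w_\kappa,g(u-u'')\rangle=0$ for all $g\in G$. Then $u-u''$ is orthogonal to $U(\fsl_2[t^{-1}])w_\kappa=L$. Hence $u=u''$.
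\end{proof}

Now let $N$ be arbitrary, and let $u\in V\ot V$ satisfy $\Omega^{j+1}u=0$. By Proposition \ref{strict}, $u=\rho\,(v_M\ot v_M)$ for some $M$ and some $\rho\in R\ot R$. The operator $(1\ot e)(0)$ annihilates $v_M\ot v_M$. It acts on $\mathcal E\ot\mathcal E$ as the derivation
\[
\xi^2_i\mapsto\xi^1_i,\qquad\eta^1_q\mapsto-\eta^2_q,\qquad\xi_i^1,\eta_q^2\mapsto0 .
\]
So the equation $\Omega^{j+1}u=0$ is a condition on $\rho$ alone, independent of $M$.

Take $N'>N$, and mark the corresponding objects with a prime. We embed $\mathcal E$ in $\mathcal E'$ by $\xi_i\mapsto\xi'_i$ and $\eta_{a+(N-1)i}\mapsto\eta'_{a+(N'-1)i}$. This commutes with the derivation, and identifies $R$ with the part of $R'$ which involves only the flavours $a<N$. Thus $\Omega^{j+1}$ annihilates the vector $\rho\,(v'_0\ot v'_0)$, whose energy does not depend on $N'$.

For large $N'$, Lemma \ref{stable} shows that this vector lies in $F'_j$. Proposition \ref{strict} then gives $\rho\in H'_j$. The space $H'_j$ is graded by the number of factors of each flavour, so $\rho\in H_j$. Hence $u\in F_j$.

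Finally, a vector of $W_0\ot W_0$ lies in the tensor square of the basic $\widehat{\fsl}_N$--module as soon as $N$ exceeds its principal degree. Each $E_{ab}(m)$ acts on any given vector as an element of $\fsl_\infty$. So the result for $\fsl_\infty$ follows from the result for large $N$.
\end{proof}

\section{Coupled Hirota bilinear equations}

By Theorem \ref{kernel}, we can take $P_j=\Omega^j$ in Section 2, for KP and all its $N$--KdV reductions and for every algebra $A$. We now write the equations for $A=A_n$ in Hirota form.

\subsection{Coupled KP hierarchies}

Let $S_i$ be the elementary Schur polynomials, let $\tilde D=(D_1,\frac12D_2,\frac13D_3,\dots)$, and put
\[
K_p=\sum_{i\ge0}S_i(2y)\,S_{i+p+1}(-\tilde D).
\]
The parameters $y_1,y_2,\dots$ commute with the Hirota derivatives.

\begin{theorem}\label{hirota}
A complete system for the coupled KP hierarchy is
\begin{equation}\label{hankel}
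\sum_{a+b=d}\binom ar\binom br(a-b)^s\,
\det\big(K_{p+q}\big)_{0\le p,q\le2r+s}\;
e^{\sum_ky_kD_k}\,\tau_a\cdot\tau_b=0,
\end{equation}
where $0\le d\le2n$, $r=\max(0,d-n)$ and $s\ge0$. For every $N\ge2$, the same system with $D_N=D_{2N}=\dots=0$ is complete for the coupled $N$--KdV hierarchy.
\end{theorem}
\begin{proof}
By Corollary \ref{trunc} and Theorem \ref{kernel}, the system \eqref{main} is complete. It remains to bosonize $\Omega^j$. Write the two sets of variables as $x+y$ and $x-y$. On the sector of charges $(m,-m)$ the boson--fermion correspondence \cite[Theorem 14.10]{K} gives
\[
\Omega=\operatorname{Res}_z z^{2m}\,\Gamma(z),\qquad
\Gamma(z)=e^{2\sum_kz^ky_k}\,e^{-\sum_kz^{-k}\partial_{y_k}/k}.
\]
Normal ordering of $\Gamma(z_i)\Gamma(z_l)$ produces the factor $(1-z_l/z_i)^2$. Therefore
\[
\Omega^j(\sigma\ot\sigma')=\operatorname{Res}_{z_1,\dots,z_j}\prod_{i<l}(z_i-z_l)^2\prod_iK(z_i)\;e^{\sum_ky_kD_k}\,\sigma\cdot\sigma',
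\]
where $K(z)=\exp\sum_k(2z^ky_k-z^{-k}D_k/k)$. Expanding the two Vandermonde determinants turns the residue into $j!\det(\operatorname{Res}_z z^{p+q}K(z))_{0\le p,q<j}$. Finally $\operatorname{Res}_z z^pK(z)=K_p$.
\end{proof}

For $r=s=0$ the determinant is $K_0$, and we recover the hierarchy of \cite{CO}. At $y=0$ the determinant of size $j$ equals $\pm s_{(j^j)}(D)$, by the Jacobi--Trudi formula. Here $s_{(j^j)}(D)$ is the Schur function of the $j\times j$ square, with the $k$-th power sum replaced by $D_k$. For $j=2$ it is $\frac1{12}(D_1^4+3D_2^2-4D_1D_3)$.

When $n=1$, the system consists of \eqref{CO} and the two equations
\[
\Omega^2(\tau_0\ot\tau_1-\tau_1\ot\tau_0)=0,\qquad\Omega^3(\tau_1\ot\tau_1)=0 .
\]
Applying $\Omega$ once more and putting $y=0$, we obtain in particular
\begin{equation}\label{first}
s_{(3^3)}(D)\,\tau_0\cdot\tau_1=0,\qquad s_{(4^4)}(D)\,\tau_1\cdot\tau_1=0 .
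\end{equation}

\begin{remark}
For every $n\ge1$, the system \eqref{main} has strictly fewer solutions than \eqref{CO}, both for KP and for $N$--KdV. Indeed $\tau=\lambda^n\sigma$ satisfies \eqref{CO} for any $\sigma$. But \eqref{main} with $d=2n$ implies $s_{(m^m)}(D)\,\sigma\cdot\sigma=0$ for $m=2n+2$. This fails at $x=0$ for $\sigma=1+x_1^{m^2}$, because $D_1^{m^2}$ occurs in the Schur function. In particular Lemma 5.2 of \cite{CO}, which identifies the orbit with the set of all non zero solutions of \eqref{CO}, needs the restriction $\tau_0\ne0$.
\end{remark}

\subsection{Coupled KdV, Boussinesq and $N$--KdV hierarchies}

The KdV and Boussinesq hierarchies are the cases $N=2$ and $N=3$. For $N=2$, only the classes with odd cycles contribute to $s_{(3^3)}(D)$. By the Murnaghan--Nakayama rule, the non zero values of the character on these classes are $42,-6,2,6,-1$, on the cycle types $1^9$, $3\,1^6$, $5\,1^4$, $3^3$, $5\,3\,1$. So the first equation of \eqref{first}, multiplied by $8640$, is \eqref{nine}.

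We turn to equations of arbitrary degree. Let $\mathcal P_n$ be the ring of polynomials in the Taylor coefficients of $\tau_0,\dots,\tau_n\in V$, and let $\mathcal P=\bigcup_n\mathcal P_n$. As $n$ grows, the equations \eqref{main} with a given $d$ become
\begin{equation}\label{prolonged}
\sum_{a+b=d}(a-b)^s\,\Omega^{s+1}(\tau_a\ot\tau_b)=0,\qquad d,s\ge0 .
\end{equation}

\begin{theorem}\label{ideal}
Let $N\ge2$ and $n\geq0$. A polynomial in $\mathcal P_n$ vanishes on the orbit $\mathcal O_{A_n}$ of the coupled $N$--KdV hierarchy if and only if it lies in the ideal of $\mathcal P$ generated by the components of \eqref{prolonged}.
\end{theorem}
\begin{proof}
The polynomials of degree $k$ are the graded dual of the $S_k$--invariants in $V^{\ot k}[z_1,\dots,z_k]$, where $z_i$ is the variable $\lambda$ of the $i$-th factor. Let $\mathbb V_k$ be the subspace generated from $v^{\ot k}$ by $\g[\lambda]$ and by the symmetric polynomials. By Lemma \ref{span}, $S_k(A_n)$ is the image of $\mathbb V_k$ modulo the $z_i^{n+1}$. So a form of degree $k$ in $\mathcal P_n$ vanishes on the orbit if and only if it annihilates $\mathbb V_k$.

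Let $F_j^{il}$ be the filtration of $V^{\ot k}$ given by $F_j$ in the factors $i$ and $l$. Let $Q_k$ be the annihilator of the part of degree $k$ of the ideal. By Theorem \ref{kernel} and the argument with finite differences in Corollary \ref{trunc}, $Q_k$ consists of the invariants $u$ such that
\begin{equation}\label{pair}
u\in\sum_j(z_i-z_l)^j\,F_j^{il}[z_1,\dots,z_k]\qquad\text{for all }i<l .
\end{equation}
The equations hold on the orbits, so $\mathbb V_k\subset Q_k$. We must prove equality. We use a determinant argument, in the manner of Saito's freeness criterion \cite{Sa}.

\emph{A basis of a weight space.} Fix a weight space $T$ of $V^{\ot k}$. It is finite dimensional, so $T\subset(Rv_M)^{\ot k}$ for large $M$. By Lemma \ref{primc}, it has a basis indexed by \emph{colourings}. A colouring of a multiset $\bm$, with multiplicities $m_p$, is a family of subsets $C_p\subset\{1,\dots,k\}$ with $|C_p|=m_p$, such that $C_p$ and $C_{p'}$ are disjoint whenever $p\ne p'$ overlap. The $i$-th factor of the basis vector is the product of the $\theta_p$ with $i\in C_p$.

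Choose the $C_p$ in increasing order of $p$. The earlier indices which overlap $p$ also overlap one another. So $C_p$ is chosen inside a set of exactly $m_p+k_p$ elements, where
\[
k_p=k-\sum_{p-N<p'\le p}m_{p'} .
\]

\emph{Elements of $\mathbb V_k$.} Let $\bm$ be a multiset of the given weight which has a colouring. For each $p$ in $\bm$ choose a partition $k_p\ge\nu_{p,1}\ge\dots\ge\nu_{p,m_p}\ge0$, and put
\[
u_{\bm,\nu}=\prod_p\prod_{i=1}^{m_p}\big(\theta_p\ot\lambda^{\nu_{p,i}}\big)\,v_M^{\ot k}\in\mathbb V_k .
\]
The number of these elements is $\dim T$. By Lemma \ref{primc}, $u_{\bm,\nu}$ involves only colourings of $\bm$ and colourings of multisets of greater height. Up to a non zero factor depending only on $\nu$, the coefficient of a colouring of $\bm$ is the product over $p$ of the monomial symmetric functions of type $\nu_p$ in the variables $z_i$, $i\in C_p$.

For fixed $p$, these functions form a basis of the symmetric polynomials in $m_p$ variables of degree at most $k_p$ in each variable. They restrict to a basis of the functions on the $m_p$--element subsets of any $m_p+k_p$ distinct numbers, because an exterior power of a Vandermonde matrix is invertible. By induction on $p$, the diagonal block of $\bm$ is invertible when the $z_i$ are distinct. Hence the determinant $\Delta$ of the $u_{\bm,\nu}$ is not zero.

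The mean size of a partition in an $m_p\times k_p$ box is $m_pk_p/2$. So $\Delta$ is homogeneous of degree
\begin{equation}\label{degree}
\frac12\sum_{\text{colourings}}\ \sum_pm_pk_p .
\end{equation}

\emph{Divisibility.} Fix $i<l$. For a colouring, let $\bm^{il}$ be the multiset of the indices placed in the factors $i$ and $l$. Use standard monomials in these two factors and admissible monomials in the others. By Lemma \ref{standard} and Proposition \ref{strict}, this gives a basis of $T$ adapted to $F^{il}_j$. Each free component carries a minus sign in half of the cases, so the total number of minus signs in this basis is
\[
e_{il}=\frac12\sum_{\text{colourings}}c(\bm^{il}).
\]
By \eqref{pair}, the determinant of any $\dim T$ elements of $Q_k$ of this weight is divisible by $\prod_{i<l}(z_i-z_l)^{e_{il}}$.

An index $p$ is the smallest element of a free component of $\bm^{il}$ exactly when one of $i,l$ lies in $C_p$ and the other lies in no $C_{p'}$ with $p-N<p'\le p$. For a given $p$ there are $m_pk_p$ such pairs. Hence $\sum_{i<l}e_{il}$ equals \eqref{degree}, and $\Delta$ is a non zero constant multiple of $\prod_{i<l}(z_i-z_l)^{e_{il}}$.

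By Cramer's rule, every $u\in Q_k$ of this weight is a combination of the $u_{\bm,\nu}$ with polynomial coefficients. These coefficients are unique, and $u$ and the $u_{\bm,\nu}$ are $S_k$--invariant. So the coefficients are symmetric, and $u\in\mathbb V_k$.
\end{proof}

The ideal is graded by the degree in $\lambda$. Hence a form of degree $k$ in $\mathcal P_n$ requires only the equations \eqref{prolonged} with $d\le kn$. In principal degree less than $N$ the space $Q_k$ is the same as for KP, so taking $N$ large we also recover the KP case, which follows from \cite{FM}.

\subsection{Coupled BKP hierarchies}

Let $V\simeq\C[x_1,x_3,x_5,\dots]$ be the spin module of $\mathfrak{so}_\infty$ of type $B$. It is the even part of the Fock space of the neutral fermions, which satisfy $\phi_i\phi_l+\phi_l\phi_i=(-1)^i\delta_{i,-l}$. Put $\Omega_B=\sum_i(-1)^i\phi_i\ot\phi_{-i}$.

\begin{theorem}
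Theorem \ref{general} and Corollary \ref{trunc} give complete systems for the coupled BKP hierarchies with
\[
P_j=\prod_{i=0}^{2j-2}\Big(\Omega_B^2-\big(i+\tfrac12\big)^2\Big).
\]
\end{theorem}
\begin{proof}
The module $V$ is the increasing union of the spin modules of the algebras $\mathfrak{so}_{2l+1}$. The filtration $F_j$ is the union of their filtrations, and $\Omega_B^2$ restricts to their tensor squares. So it suffices to treat $\mathfrak{so}_{2l+1}$.

Here $V\ot V=\bigoplus_{i=0}^l\Lambda^{l-i}\C^{2l+1}$. For orthonormal Clifford generators $\gamma_a$ one has $\sum_a\gamma_aY\gamma_a=\pm(2i+1)Y$ when $Y$ is homogeneous of exterior degree $l-i$. So $\Omega_B^2$ acts on the $i$-th summand by $(i+\frac12)^2$.

The singular vector of this summand has a non zero component $w\ot v$. The weight of $w$ is obtained from $(\frac12,\dots,\frac12)$ by changing $i$ signs. A root vector changes at most two signs, and any one or two can be changed. Hence $w\in V_j$ if $i\le2j$, and $w$ is orthogonal to $V_j$ otherwise. The decomposition is multiplicity free, so Proposition \ref{pbw} shows that $F_j$ is the sum of the summands with $i\le2j$. Therefore $\ker P_j=F_{j-1}$.
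\end{proof}

The equations with $j=1$ are equivalent to the coupled BKP hierarchy of \cite{CO}.

\begin{thebibliography}{99}
\bibitem{BF} A. Braverman, M. Finkelberg, Pursuing the double affine Grassmannian I, Duke Math. J. 152 (2010).
\bibitem{B} R. K. Brylinski, Limits of weight spaces, Lusztig's $q$-analogs, and fiberings of adjoint orbits, J. Amer. Math. Soc. 2 (1989).
\bibitem{CO} P. Casati, G. Ortenzi, New integrable hierarchies from vertex operator representations of polynomial Lie algebras, arXiv:nlin/0405040.
\bibitem{DJKM} E. Date, M. Jimbo, M. Kashiwara, T. Miwa, Transformation groups for soliton equations, in: Nonlinear Integrable Systems, World Scientific, 1983.
\bibitem{FL} B. Feigin, S. Loktev, On generalized Kostka polynomials and the quantum Verlinde rule, Amer. Math. Soc. Transl. Ser. 2, 194 (1999).
\bibitem{FS} B. Feigin, A. Stoyanovsky, Quasi-particles models for the representations of Lie algebras and geometry of flag manifold, arXiv:hep-th/9308079.
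\bibitem{FM} E. Feigin, I. Makedonskyi, Semi-infinite Pl\"ucker relations and Weyl modules, arXiv:1709.05674.
\bibitem{F} I. B. Frenkel, Representations of affine Lie algebras, Hecke modular forms and Korteweg--de Vries type equations, Lecture Notes in Math. 933 (1982).
\bibitem{H} K. Hasegawa, Spin module versions of Weyl's reciprocity theorem for classical Kac--Moody Lie algebras, Publ. RIMS 25 (1989).
\bibitem{K} V. G. Kac, Infinite Dimensional Lie Algebras, 3rd ed., Cambridge University Press, 1990.
\bibitem{KP} V. G. Kac, D. H. Peterson, Regular functions on certain infinite-dimensional groups, in: Arithmetic and Geometry II, Birkh\"auser, 1983.
\bibitem{KW} V. G. Kac, M. Wakimoto, Exceptional hierarchies of soliton equations, Proc. Sympos. Pure Math. 49 (1989).
\bibitem{Ku} S. Kumar, Kac--Moody Groups, their Flag Varieties and Representation Theory, Birkh\"auser, 2002.
\bibitem{vdL} J. W. van de Leur, B\"acklund transformations for new integrable hierarchies related to the polynomial Lie algebra $gl_\infty^{(n)}$, J. Geom. Phys. 57 (2007), 435--447.
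\bibitem{Ma} I. Makedonskyi, Semi-infinite Pl\"ucker relations and arcs over toric degeneration, arXiv:2006.04172.
\bibitem{Mu} M. Musta\c t\u a, Jet schemes of locally complete intersection canonical singularities, with an appendix by D. Eisenbud and E. Frenkel, Invent. Math. 145 (2001).
\bibitem{MWY} D. Muthiah, A. Weekes, O. Yacobi, The equations defining affine Grassmannians in type A and a conjecture of Kreiman, Lakshmibai, Magyar, and Weyman, arXiv:1708.06076.
\bibitem{P} M. Primc, Vertex operator construction of standard modules for $A_n^{(1)}$, Pacific J. Math. 162 (1994).
\bibitem{Pr} C. Procesi, The invariant theory of $n\times n$ matrices, Adv. Math. 19 (1976).
\bibitem{Sa} K. Saito, Theory of logarithmic differential forms and logarithmic vector fields, J. Fac. Sci. Univ. Tokyo 27 (1980).
\bibitem{S} M. Sato, Soliton equations as dynamical systems on infinite dimensional Grassmann manifolds, RIMS Kokyuroku 439 (1981).
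\bibitem{Sl} W. Slofstra, A Brylinski filtration for affine Kac--Moody algebras, arXiv:1012.2095.
\bibitem{SZ} I. A. B. Strachan, D. Zuo, Integrability of the Frobenius algebra-valued KP hierarchy, arXiv:1511.05245.
\end{thebibliography}

\end{document}
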